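\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Tree}{Tree}

\begin{document}

\title{Optimal Central Limit Rates and Infinite Divisibility for Tree Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the rate of convergence in the central limit theorem for the $\T$-free convolutions of Jekel and Liu. Suppose that the root of $\T$ has $n\geq2$ children and that $\mu$ has mean zero, variance one, and finite fourth moment. The $k$th normalized convolution iterate of $\mu$ is within $O(n^{-k/2})$ of the central limit law $\nu$ in Wasserstein distance, and within $O(\sup_x\nu([x,x+n^{-k/2}]))$ in Kolmogorov distance. For every tree, both orders are exact when the third moment of $\mu$ is nonzero. We also give bounds that need only a finite variance. The earlier Wasserstein estimate required bounded support and had an extra logarithmic factor. We show that this factor cannot be removed, uniformly over trees, when the summands have different laws.

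Over any unital $\mathrm{C}^*$-algebra, we prove that the support radius of a tree convolution equals the norm of the sum that defines it. This removes the boundedness hypothesis on convolution roots from the classification of infinitely divisible laws.
\end{abstract}

\section{Introduction}

\subsection{Central Limit Estimates}

Each notion of non-commutative independence gives a convolution of probability laws, and one can ask how quickly the normalized convolution powers converge. Jekel and Liu \cite{JL} attached an $N$-ary convolution $\boxplus_\T$ to every rooted subtree $\T$ of the $N$-regular tree, with the free, Boolean, and monotone convolutions as special cases. Suppose that the root has $n\geq2$ children and that $\mu$ has mean zero, variance one, and bounded support. Their central limit theorem \cite[Theorem 8.6]{JL} says that the $k$th iterate of $\boxplus_\T$ on $\mu$, dilated by $n^{-k/2}$, converges to a law $\nu$ depending only on $\T$. We denote this dilated iterate by $\mu^{(k)}$.

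By combining an operator coupling with an inequality of Aleksandrov and Peller \cite{AP}, they bounded the Wasserstein distance $W_1(\mu^{(k)},\nu)$ by a multiple of $n^{-k/2}\log n^k$, even for summands with different laws. In \cite[Remark 8.15]{JL} they asked
\begin{itemize}
\item whether the logarithm is needed;
\item what happens for the Kolmogorov distance $d_K$;
\item whether moments can replace the size of the support.
\end{itemize}
Davis, Jekel, and Wang \cite{DJW} extended the convolutions and limit theorems to unbounded support, and Jekel, Oussi, and Wysocza\'nski \cite{JOW} treated general sequences of digraphs. These papers do not settle the three questions.

More is known for particular trees. For $N$ free summands, Chistyakov and G\"otze \cite{CG1,CG2} obtained the Kolmogorov rate $N^{-1/2}$ and asymptotic expansions. Arizmendi and Salazar \cite{AS} estimated the L\'evy distance in the Boolean case. In the monotone case, Arizmendi, Salazar, and Wang \cite{ASW} obtained the Kolmogorov rates $N^{-1/8}$ under a fourth moment and $N^{-1/4}$ under a sixth moment. For operator-valued Boolean and monotone estimates, see \cite{ABT}.

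We address all three questions for arbitrary trees. Put
\[
\eps_k^2=\frac{N-1}{n-1}\int x^2\min(1,x^2/n^k)\,d\mu(x),\qquad Q_\nu(t)=\sup_{x}\nu([x,x+t]).
\]
For every $\mu$ of mean zero and variance one, Theorem \ref{thm:main} gives
\[
W_1(\mu^{(k)},\nu)\leq C\eps_k,\qquad d_K(\mu^{(k)},\nu)\leq CQ_\nu(\eps_k),
\]
with an absolute constant $C$. If $\mu$ has finite fourth moment and nonzero third moment, then for \emph{every} tree
\[
W_1(\mu^{(k)},\nu)\asymp n^{-k/2},\qquad d_K(\mu^{(k)},\nu)\asymp Q_\nu(n^{-k/2}).
\]
This is part of Theorem \ref{thm:sharp}. That theorem also shows that a Wasserstein bound of order $n^{-k/2}$ for all trees cannot be based on a lower moment, and that the logarithm is needed in such a bound when the third moments of the summands differ. The results also improve on \cite{ASW}: a fourth moment suffices for the monotone rate $N^{-1/4}$ (\S\ref{subsec:cases}).

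\subsection{Infinitely Divisible Laws}

The classification of infinitely divisible laws in \cite[Theorem 9.3]{JL} assumes that the convolution roots have uniformly bounded support, at least along a subsequence. This is automatic in the free, Boolean, and monotone cases; see \cite{PV,AW}. Whether it is automatic for general trees was left open in \cite[Remark 9.2]{JL}. We prove that it is, over every unital $\mathrm{C}^*$-algebra (Theorem \ref{thm:ID}). The reason is that the law of the sum defining a tree convolution always determines the norm of that sum (Theorem \ref{thm:radius}), although the expectation need not be faithful.

\subsection{Scope and Approach}

The central limit estimates concern probability measures on $\R$, as do the questions above. The results on infinite divisibility are operator-valued. In both parts we read the Boolean-orthogonal decomposition of \cite[Proposition 6.8]{JL}, which generalizes that of Lenczewski \cite{Len}, as the recursion for the resolvent of a Jacobi operator on a tree.

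We estimate this recursion in the hyperbolic metric, an idea from the spectral theory of Schr\"odinger operators on trees \cite{FHS,KLW}. The main observation is that a common third moment acts as a potential which is constant away from the root. It can therefore be removed exactly by a translation and a rank-one perturbation, and the remaining error is of second order. In the free case the corrected limit law is the free Meixner approximation of \cite{CG2}. The passage to distribution functions is a smoothing argument in the spirit of Bai \cite{Bai}.

\subsection{Overview}

We fix notation in \S\ref{sec:prelim} and prove the hyperbolic estimate in \S\ref{sec:local}. The central limit bounds are in \S\ref{sec:CLT}, and their optimality is in \S\ref{sec:sharp}. In \S\ref{sec:ID}, which can be read separately, we treat support radii and infinite divisibility. Remaining questions are listed in \S\ref{sec:end}.

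\section{Preliminaries}\label{sec:prelim}

Throughout, $z=x+iy$ with $y>0$, and $C$ denotes an absolute constant that may change from line to line. We write $m_j(\rho)$ for the $j$th moment of $\rho$ and $\dil_c\rho$ for its image under $x\mapsto cx$.

\subsection{Analytic Transforms}

For a finite real measure $\rho$, let $G_\rho(z)=\int(z-t)^{-1}d\rho(t)$. For a probability measure, let $F_\rho=1/G_\rho$ and $K_\rho(z)=z-F_\rho(z)$; then $\im F_\rho(z)\geq y$. The measure $\rho$ has mean $c$ and finite variance $v$ if and only if $K_\rho=c+G_\sigma$ for a positive measure $\sigma$ of mass $v$ \cite{Maa}. In that case
\begin{equation}\label{eq:Kbound}
|K_\rho(z)-c|\leq v/y.
\end{equation}
We call $\mu$ \emph{standardized} if it has mean zero and variance one. Then $K_\mu=G_\sigma$ for a probability measure $\sigma$. With $d\tilde\mu=x^2d\mu$, direct computation gives
\begin{equation}\label{eq:tilde}
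G_\mu(z)=\frac1z+\frac{G_{\tilde\mu}(z)}{z^2},\qquad F_\sigma(z)=F_{\tilde\mu}(z)+\frac1z.
\end{equation}
We denote by $b_a$ the standardized two-point law with $K_{b_a}(z)=1/(z-a)$.

\begin{lemma}\label{lem:sigma}
Let $\mu$ be standardized with $K_\mu=G_\sigma$. For $d\in[1,\infty]$, put $L_d(\mu)=\int x^2\min(x^2,d)\,d\mu(x)$. Then
\[
L_d(\mu)\geq\frac34,\qquad\int\min(t^2,d)\,d\sigma(t)\leq5L_d(\mu).
\]
If $m_4(\mu)<\infty$, then $m_1(\sigma)=m_3(\mu)$ and $m_2(\sigma)=m_4(\mu)-1$.
\end{lemma}

\begin{proof}
The first bound follows from $u\min(u,1)\geq u-1/4$ for $u\geq0$. For any probability measure $\rho$,
\[
\int\frac{t^2y^2}{t^2+y^2}\,d\rho(t)=y^2+y^3\im G_\rho(iy),
\]
and the integrand lies between $\frac12\min(t^2,y^2)$ and $\min(t^2,y^2)$. By \eqref{eq:tilde}, $|G_\sigma(iy)-G_{\tilde\mu}(iy)|\leq y^{-3}$. Taking $y^2=d$ gives $\int\min(t^2,d)\,d\sigma\leq2(L_d(\mu)+1)\leq5L_d(\mu)$. The case $d=\infty$ follows by monotone convergence. Finally, compare means and variances in $K_{\tilde\mu}=K_\sigma+1/z$.
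\end{proof}

For $w,w'$ both in the upper or both in the lower half-plane, let
\[
h(w,w')=\frac{|w-w'|}{\sqrt{\im w\,\im w'}}.
\]
This is $2\sinh(r/2)$, where $r$ is the hyperbolic distance. It is invariant under real translations, positive dilations, and $w\mapsto1/w$, and holomorphic self-maps of the half-plane do not increase it. If $h(w,w')\leq1$, then $\im w$ and $\im w'$ differ by a factor of at most $3$. If also $h(w',w'')\leq1$, then
\begin{equation}\label{eq:triangle}
h(w,w'')\leq2h(w,w')+2h(w',w'').
\end{equation}

\subsection{Tree Convolutions}

An element $\T$ of $\Tree(N)$ is a set of strings on $[N]=\{1,\dots,N\}$, with no two consecutive letters equal, which contains the empty string $\emptyset$ and is closed under deleting the first letter. The \emph{children} of $s$ are the strings $js\in\T$. The \emph{branch} at $s$ is $\T_s=\{t:ts\in\T\}$.

By \cite[\S\S4--5]{DJW}, the convolution $\boxplus_\T(\mu_1,\dots,\mu_N)$ of \cite{JL} is defined for all probability measures, and the $F$-transforms $F_s$ of $\boxplus_{\T_s}(\mu_1,\dots,\mu_N)$ satisfy
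\begin{equation}\label{eq:recursion}
F_s(z)=z-\sum_{j:\,js\in\T}K_{\mu_j}(F_{js}(z)).
\end{equation}
Moreover, the $k$-fold iterate of $\boxplus_\T$ is the convolution of a tree $\T^{\circ k}\in\Tree(N^k)$. We abbreviate $\boxplus_\T(\mu,\dots,\mu)$ to $\boxplus_\T(\mu)$ and set $\beta_\T=\boxplus_\T(b_0)$.

Let $n$ be the number of children of the root. By \eqref{eq:recursion}, a $\T$-free convolution of standardized laws has mean zero and variance $n$. When $n\geq2$, put
\[
D=\frac{N-1}{n-1}\geq1.
\]
The root of $\T^{\circ k}$ has $n^k$ children, and every vertex has at most $Dn^k$ children \cite[Lemma 8.7]{JL}. By \cite[Theorem 8.6]{JL}, the central limit law $\nu=\nu_\T$ is standardized, symmetric, and supported in $[-2\sqrt D,2\sqrt D]$, and it satisfies $\boxplus_\T(\nu)=\dil_{\sqrt n}\nu$. In particular, $m_4(\nu)\leq4D$.

\subsection{Distances and Smoothing}

Let $\Phi_\rho$ be the distribution function of $\rho$. The Wasserstein and Kolmogorov distances are $W_1(\tau,\rho)=\|\Phi_\tau-\Phi_\rho\|_1$ and $d_K(\tau,\rho)=\|\Phi_\tau-\Phi_\rho\|_\infty$. Let $P_y(x)=y/(\pi(x^2+y^2))$, so that $(\rho*P_y)(x)=-\im G_\rho(z)/\pi$. Define
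\[
Q_\rho(y)=\sup_x\rho([x,x+y]),\qquad M_\rho(y)=\|\rho*P_y\|_\infty.
\]
The function $M_\rho$ is nonincreasing, since $P_y*P_t=P_{y+t}$. Dividing $\R$ into intervals of length $y$ gives
\begin{equation}\label{eq:QM}
Q_\rho(Ay)\leq(A+1)Q_\rho(y),\qquad\frac{Q_\rho(y)}{2\pi}\leq yM_\rho(y)\leq2Q_\rho(y).
\end{equation}
Write $J_y[H](x)=\frac1\pi\int_y^\infty\re H(x+it)\,dt$. For probability measures $\tau,\rho$ and a finite real measure $\omega$, integration in $t$ gives
\begin{equation}\label{eq:J}
(\Phi_\tau-\Phi_\rho)*P_y=J_y[G_\tau-G_\rho],\qquad\omega*P_y=J_y[G_\omega'].
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $U_y=(\Phi_\tau-\Phi_\rho)*P_y$. Then
\begin{gather*}
\|U_y\|_1\leq W_1(\tau,\rho)\leq2y+3\|U_y\|_1,\\
\|U_y\|_\infty\leq d_K(\tau,\rho)\leq2Q_\tau(y)+2Q_\rho(y)+3\|U_y\|_\infty.
\end{gather*}
\end{lemma}

\begin{proof}
The lower bounds hold because $P_y$ is a probability density. So is
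\[
\psi(x)=2P_y(x)-P_{2y}(x)=\frac{6y^3}{\pi(x^2+y^2)(x^2+4y^2)},
\]
and $\int|x|\psi(x)\,dx=(4y\log2)/\pi\leq y$. Hence $W_1(\rho,\rho*\psi)\leq y$ and $d_K(\rho,\rho*\psi)\leq\int Q_\rho(|x|)\psi(x)\,dx\leq2Q_\rho(y)$, and likewise for $\tau$. It remains to note that $(\Phi_\tau-\Phi_\rho)*\psi=2U_y-U_y*P_y$.
\end{proof}

\section{A Hyperbolic Estimate}\label{sec:local}

The following operation accounts for the third moment.

\begin{definition}
For a probability measure $\rho$ and $a\in\R$, define $S_a\rho$ by
\[
F_{S_a\rho}(z)=F_\rho(z-a)+a.
\]
That is, we translate $\rho$ by $a$ and take the Boolean convolution with $\delta_{-a}$.
\end{definition}

For standardized $\mu$ with $K_\mu=G_\sigma$ and $L_d(\mu)<\infty$, put $a_d(\mu)=\int_{t^2\leq d}t\,d\sigma(t)$. By Lemma \ref{lem:sigma}, we have $a_d(\mu)^2\leq5L_d(\mu)$ and $a_\infty(\mu)=m_3(\mu)$.

\begin{proposition}\label{prop:local}
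Let $\T\in\Tree(N)$, and let $d\in[1,\infty]$ be at least the number of children of each vertex. Let $\mu_1,\dots,\mu_N$ be standardized with $L_d(\mu_j)\leq L<\infty$, and let $a\in\R$. If
\[
\theta_0:=\frac{30L}{y^2}+\frac2y\max_j|a_d(\mu_j)-a|\leq1,
\]
then $h\bigl(G_{\boxplus_\T(\mu_1,\dots,\mu_N)}(z),G_{S_a\beta_\T}(z)\bigr)\leq\theta_0$.
\end{proposition}

\begin{proof}
Write $K_{\mu_j}=G_{\sigma_j}$. Obtain $\hat\sigma_j$ from $\sigma_j$ by moving the mass in $\{t^2>d\}$ to the origin. By Lemma \ref{lem:sigma}, this mass is at most $5L/d$, and the variance of $\hat\sigma_j$ is at most $5L$. So for $\im w\geq y$, using \eqref{eq:Kbound},
\begin{equation}\label{eq:truncation}
|G_{\sigma_j}(w)-G_{\hat\sigma_j}(w)|\leq\frac{10L}{dy},\qquad|K_{\hat\sigma_j}(w)-a_d(\mu_j)|\leq\frac{5L}y.
\end{equation}
Fix $z$ and let $F_s$ be as in \eqref{eq:recursion}. For $s\in\T$ with first letter $j$, set
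\[
g_s=G_{\hat\sigma_j}(F_s(z)),\qquad\tilde g_s=G_{\beta_{\T_s}}(z-a),\qquad v_s=a.
\]
At the root, set $g_\emptyset=1/F_\emptyset(z)$, $\tilde g_\emptyset=G_{S_a\beta_\T}(z)$, and $v_\emptyset=0$. The numbers $g_s,\tilde g_s$ lie in the lower half-plane and have modulus at most $1/y$. With $t$ ranging over the children of $s$, \eqref{eq:recursion} and \eqref{eq:truncation} give
\[
\frac1{g_s}=z-v_s-\sum_tg_t+e_s,\qquad\frac1{\tilde g_s}=z-v_s-\sum_t\tilde g_t,\qquad|e_s|\leq\frac{\theta_0y}2\leq\frac y2.
\]
Thus $\im(1/g_s)\geq y/2+\sum_t|\im g_t|$, and the same holds for $\tilde g$. Put $A_s=\sum_t(\im g_t\,\im\tilde g_t)^{1/2}\leq N/y$. By the Cauchy--Schwarz inequality,
\[
\bigl(\im(1/g_s)\,\im(1/\tilde g_s)\bigr)^{1/2}\geq y/2+A_s.
\]
Since $|1/g_s-1/\tilde g_s|\leq y/2+2N/y$, the number $\theta=\sup_sh(g_s,\tilde g_s)$ is finite. Moreover,
\[
h(g_s,\tilde g_s)=h(1/g_s,1/\tilde g_s)\leq\frac{\theta_0y/2+\theta A_s}{y/2+A_s}=\theta-(\theta-\theta_0)\frac{y/2}{y/2+A_s}.
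\]
The last fraction is bounded below by a positive number independent of $s$. Taking the supremum over $s$ shows that $\theta\leq\theta_0$.
\end{proof}

\section{The Central Limit Theorem}\label{sec:CLT}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\T\in\Tree(N)$ with $n\geq2$, let $k\geq1$, and let $\mu_1,\dots,\mu_{N^k}$ be standardized. Put
\begin{gather*}
\mu^{(k)}=\dil_{n^{-k/2}}\boxplus_{\T^{\circ k}}(\mu_1,\dots,\mu_{N^k}),\\
\eps^2=D\max_j\int x^2\min(1,x^2/n^k)\,d\mu_j(x).
\end{gather*}
\begin{enumerate}[(1)]
\item If the $\mu_j$ are all equal, then
\[
W_1(\mu^{(k)},\nu)\leq140\,\eps,\qquad d_K(\mu^{(k)},\nu)\leq CQ_\nu(\eps).
\]
\item If the $\mu_j$ have finite fourth moments and a common third moment, then the same bounds hold with $\eps^2$ replaced by $Dn^{-k}\max_jm_4(\mu_j)$.
\item In all cases,
\[
W_1(\mu^{(k)},\nu)\leq C\eps\log(2+1/\eps),\qquad d_K(\mu^{(k)},\nu)\leq C\eps\int_\eps^\infty\frac{Q_\nu(t)}{t^2}\,dt.
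\]
\end{enumerate}
\end{theorem}

Since $\min(1,u^2)\leq|u|^{q-2}$ for $2\leq q\leq4$, part (1) implies
\begin{equation}\label{eq:qmoment}
W_1(\mu^{(k)},\nu)\leq140\Bigl(D\int|x|^q\,d\mu\Bigr)^{1/2}n^{-k(q-2)/4}.
\end{equation}
To prove the theorem, we first convert the conclusion of Proposition \ref{prop:local} into an expansion of the smoothed distribution function.

\subsection{An Edgeworth Expansion}

For a probability measure $\rho$, let $\rho^\#$ be the law of $us+(1-u)t$, where $s,t,u$ are independent, $s$ and $t$ have law $\rho$, and $u$ is uniform on $[0,1]$. Integration in $u$ gives
\begin{equation}\label{eq:sharp}
G_{\rho^\#}'=-G_\rho^2.
\end{equation}

\begin{lemma}\label{lem:Msharp}
We have $M_{\rho^\#}(y)\leq2M_\rho(y)$. For every $\delta>0$, we also have $M_{\rho^\#}(y)\leq2Q_\rho(2\delta)M_\rho(y)+2/\delta$.
\end{lemma}

\begin{proof}
The number $(\rho^\#*P_y)(x)$ is the expectation of $P_y(x-us-(1-u)t)$. For fixed $t$ and $u\geq1/2$, its integral in $s$ is at most $u^{-1}M_\rho(y/u)\leq2M_\rho(y)$. For $u<1/2$, exchange $s$ and $t$. Thus, for any interval $I$, the pairs $(s,t)\in I^2$ contribute at most $2\rho(I)M_\rho(y)$. Taking $I=\R$ proves the first claim.

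Now take $I=[x-\delta,x+\delta]$. If $(s,t)\notin I^2$, the segment joining $s$ and $t$ either has length at least $\delta/2$ or lies at distance at least $\delta/2$ from $x$. In both cases the integral in $u$ is at most $2/\delta$.
\end{proof}

\begin{definition}
We say that $\tau$ is \emph{$(\eps,a)$-close} to $\rho$ if $|a|\leq\eps/4$ and
\[
h(G_\tau(z),G_{S_a\rho}(z))\leq\eps^2/y^2\quad\text{whenever }y\geq\eps.
\]
\end{definition}

\begin{lemma}\label{lem:edgeworth}
If $\tau$ is $(\eps,a)$-close to $\rho$, then $W_1(\tau,\rho)\leq7\eps$ and $d_K(\tau,\rho)\leq CQ_\rho(\eps)$. Moreover, for $y\geq\eps$,
\begin{equation}\label{eq:edgeworth}
\bigl\|(\Phi_\tau-\Phi_\rho)*P_y-a(\rho^\#-\rho)*P_y\bigr\|_\infty\leq C\frac{\eps^2}yM_\rho(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_b=S_b\rho$. Differentiating $G_{\rho_b}(z)=1/(F_\rho(z-b)+b)$ and using \eqref{eq:sharp}, we get
\[
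\partial_bG_{\rho_b}=-G_{\rho_b}'-G_{\rho_b}^2=G_{\rho_b^\#}'-G_{\rho_b}'.
\]
So by \eqref{eq:J},
\begin{equation}\label{eq:U}
U_y:=(\Phi_\tau-\Phi_\rho)*P_y=J_y[G_\tau-G_{\rho_a}]+\int_0^a(\rho_b^\#-\rho_b)*P_y\,db.
\end{equation}
For a probability measure, $|\im G|$ has integral $\pi$ on each horizontal line. By the Cauchy--Schwarz inequality, the first term of \eqref{eq:U} therefore has $L^1$ norm at most $\int_y^\infty\eps^2t^{-2}dt=\eps^2/y$. The second has $L^1$ norm at most $2|a|$. Lemma \ref{lem:smooth} with $y=\eps$ gives $W_1(\tau,\rho)\leq7\eps$.

Next let $|b|\leq|a|$ and $y\geq\eps$. Each of $h(F_\rho(z-b)+b,F_\rho(z-b))$ and $h(F_\rho(z-b),F_\rho(z))$ is at most $|b|/y$. By \eqref{eq:triangle}, $h(G_{\rho_b}(z),G_\rho(z))\leq\eps/y\leq1$. Consequently $M_\tau(y)\leq3M_{\rho_a}(y)\leq9M_\rho(y)$, and
\[
|G_{\rho_b}(z)-G_\rho(z)|\leq C\frac\eps yM_\rho(y),\qquad|G_\tau(z)-G_{\rho_a}(z)|\leq C\frac{\eps^2}{y^2}M_\rho(y).
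\]
As $M_\rho$ is nonincreasing, the second estimate bounds the first term of \eqref{eq:U} by $C\eps^2M_\rho(y)/y$. The first estimate, together with $|G_{\rho_b}(z)+G_\rho(z)|\leq2/y$, bounds both
\[
(\rho_b-\rho)*P_y\quad\text{and}\quad(\rho_b^\#-\rho^\#)*P_y=J_y[G_\rho^2-G_{\rho_b}^2]
\]
by $C\eps M_\rho(y)/y$. This proves \eqref{eq:edgeworth}.

By Lemma \ref{lem:Msharp}, it follows that $\|U_\eps\|_\infty\leq C\eps M_\rho(\eps)$. The Kolmogorov bound now follows from Lemma \ref{lem:smooth}, \eqref{eq:QM}, and $M_\tau(\eps)\leq9M_\rho(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps$ have the value specified in the part being proved, and put $\beta=\dil_{n^{-k/2}}\beta_{\T^{\circ k}}$. Apply Proposition \ref{prop:local} to $\T^{\circ k}$ with $L=n^k\eps^2$, taking $d=Dn^k$ in (1) and (3), and $d=\infty$ in (2). The numbers $a_j=n^{-k/2}a_d(\mu_j)$ satisfy $|a_j|\leq\sqrt5\,\eps$. After dilation, we obtain
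\begin{equation}\label{eq:first}
h(G_{\mu^{(k)}}(z),G_{S_a\beta}(z))\leq\frac{30\eps^2}{y^2}+\frac2y\max_j|a_j-a|,
\end{equation}
whenever the right side is at most $1$.

Apply the proposition again with every input equal to $\nu$, with $d=\infty$ and $a=0$. The normalized convolution is $\nu$ itself, and $n^{-k}m_4(\nu)\leq4Dn^{-k}\leq16\eps^2/3$ by Lemma \ref{lem:sigma}. So for every real $a$,
\begin{equation}\label{eq:second}
h(G_{S_a\nu}(z),G_{S_a\beta}(z))=h(G_\nu(z-a),G_\beta(z-a))\leq\frac{160\eps^2}{y^2},
\end{equation}
again whenever the right side is at most $1$.

In (1) and (2), let $a$ be the common value of the $a_j$. By \eqref{eq:triangle}, \eqref{eq:first}, and \eqref{eq:second},
\begin{equation}\label{eq:close}
\mu^{(k)}\text{ is $(20\eps,a)$-close to }\nu.
\end{equation}
Lemma \ref{lem:edgeworth} and \eqref{eq:QM} give both bounds.

In (3), take $a=0$. The same inequalities give $h(G_{\mu^{(k)}}(z),G_\nu(z))\leq y_0/y$ for $y\geq y_0:=30\eps$. In particular, $M_{\mu^{(k)}}(y)\leq3M_\nu(y)$ for such $y$. Both laws are standardized, so \eqref{eq:tilde} also gives $|G_{\mu^{(k)}}(z)-G_\nu(z)|\leq2/(y|z|^2)$. By \eqref{eq:J}, the function $U=(\Phi_{\mu^{(k)}}-\Phi_\nu)*P_{y_0}$ satisfies
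\[
\|U\|_1\leq\int_{y_0}^\infty\min\Bigl(\frac{y_0}t,\frac2{t^2}\Bigr)dt,\qquad\|U\|_\infty\leq\sqrt3\,y_0\int_{y_0}^\infty\frac{M_\nu(t)}t\,dt.
\]
Now use Lemma \ref{lem:smooth}, \eqref{eq:QM}, and $Q_\nu(\eps)\leq\eps\int_\eps^\infty Q_\nu(t)t^{-2}dt$.
\end{proof}

\begin{remark}
Proposition \ref{prop:local} also shows that, for standardized $\mu$ with finite fourth moment, $\boxplus_\T(\mu)$ is $(6\sqrt{m_4(\mu)},m_3(\mu))$-close to $\beta_\T$. Hence
\[
W_1(\boxplus_\T(\mu),\beta_\T)\leq42\sqrt{m_4(\mu)}
\]
for every tree, with no normalization and no condition on $n$ or $N$.
\end{remark}

\section{Optimality of the Estimates}\label{sec:sharp}

\subsection{Statement of Results}

\begin{theorem}\label{thm:sharp}
Use the notation of Theorem \ref{thm:main}.
\begin{enumerate}[(1)]
\item Suppose that all the $\mu_j$ equal $\mu$, with $m_4(\mu)<\infty$ and $m_3(\mu)\neq0$. There is $c>0$, depending only on $\mu$, $\nu$, and $D$, such that for $n^k\geq1/c$,
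\[
c\leq\frac{W_1(\mu^{(k)},\nu)}{n^{-k/2}}\leq\frac1c,\qquad c\leq\frac{d_K(\mu^{(k)},\nu)}{Q_\nu(n^{-k/2})}\leq\frac1c.
\]
\item Let $2<q\leq4$ and $n\geq2$, and let $\T=\{\emptyset,1,\dots,n\}$ be the Boolean tree. There is a standardized $\mu$ with $\int|x|^qd\mu\leq3$ and $W_1(\mu^{(1)},\nu)\geq\frac13n^{-(q-2)/4}$.
\item For infinitely many $n$, there are a tree $\T\in\Tree(2n)$ whose root has $n$ children and laws $\mu_1,\dots,\mu_{2n}\in\{b_1,b_{-1}\}$ such that
\[
W_1(\mu^{(1)},\nu_\T)\geq\frac{\log n}{200\sqrt n}.
\]
\end{enumerate}
\end{theorem}

Part (2) shows that the exponent in \eqref{eq:qmoment} is optimal. In part (3), we have $D\leq3$ and the laws are supported in $[-2,2]$. So the logarithm cannot be deleted from Theorem \ref{thm:main} (3) or from the estimate of \cite[Remark 8.15]{JL}.

\subsection{Identically Distributed Summands}

\begin{lemma}\label{lem:nocancel}
If $\rho$ is standardized, then $\rho^\#\neq\rho$, and there is $c_\rho>0$ such that $\|(\rho^\#-\rho)*P_y\|_\infty\geq c_\rho M_\rho(y)$ for all sufficiently small $y$.
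\end{lemma}

\begin{proof}
The variance of $\rho^\#$ is $2/3$, so $\rho^\#\neq\rho$. Thus $\|(\rho^\#-\rho)*P_y\|_\infty$ is positive and nonincreasing in $y$, which proves the claim if $M_\rho$ is bounded.

If $\rho(\{x\})=w\in(0,1)$ for some $x$, then $\rho^\#(\{x\})=w^2$. Hence $\pi y((\rho-\rho^\#)*P_y)(x)\to w-w^2$ as $y\to0$, while $\pi yM_\rho(y)\leq1$.

In the remaining case, $M_\rho(y)\to\infty$ as $y\to0$ and $Q_\rho(\delta)\to0$ as $\delta\to0$. Lemma \ref{lem:Msharp} then gives $M_{\rho^\#}(y)=o(M_\rho(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
The upper bounds follow from Theorem \ref{thm:main} (2) and \eqref{eq:QM}. Put $\eta=n^{-k/2}$ and $B=20\sqrt{Dm_4(\mu)}$. By \eqref{eq:close}, $\mu^{(k)}$ is $(B\eta,m_3(\mu)\eta)$-close to $\nu$.

Choose a bounded interval on which $(\nu^\#-\nu)*P_1$ is not identically zero, and let $c'>0$ be its $L^1$ norm there. By \eqref{eq:edgeworth} with $y=1$ and Lemma \ref{lem:smooth}, we have $W_1(\mu^{(k)},\nu)\geq c'|m_3(\mu)|\eta-O(\eta^2)$.

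Next take $y=A\eta$ with $A\geq B$ fixed. For small $\eta$, the same two results and Lemma \ref{lem:nocancel} give
\[
d_K(\mu^{(k)},\nu)\geq\Bigl(c_\nu|m_3(\mu)|-\frac{CB^2}A\Bigr)\eta M_\nu(A\eta).
\]
Choose $A$ so that the first factor is positive. By \eqref{eq:QM}, $\eta M_\nu(A\eta)\geq Q_\nu(\eta)/(2\pi A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
Let $p=n^{1-q/2}$, and define $\mu$ by $K_\mu=G_\sigma$ with
\[
\sigma=(1-p)\delta_0+\frac p2(\delta_{\sqrt n}+\delta_{-\sqrt n}).
\]
Then $m_4(\mu)=1+np$. The atoms of $\mu$ satisfy $(x^2-1)(x^2-n)=np$, so $x^2<1$ or $x^2>n$. Hence $\int|x|^qd\mu\leq1+n^{q/2-2}(1+np)\leq3$.

By \eqref{eq:recursion}, $K_{\mu^{(1)}}(z)=(1-p)/z+pz/(z^2-1)$. So $\mu^{(1)}$ is supported on the solutions of $(x^2-1)^2=p$. These are at distance at least $\sqrt p/3$ from $\{-1,1\}$, which is the support of $\nu=b_0$.
\end{proof}

\subsection{Necessity of the Logarithm}

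We construct a tree for which $\beta_\T$ splits into clusters at $\ell$ different scales, with $\ell$ comparable to $\log n$. Changing the third moments moves mass across the gaps at each scale, and each scale contributes a fixed amount to the Wasserstein distance.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (3)]
\emph{Step 1: the tree.} Fix $\ell\geq1$ and put $c_r=200\cdot5^\ell2^{\ell-r}$ for $0\leq r\leq\ell$. Let $\mathcal U_0$ be a single vertex. Obtain $\mathcal U_{r+1}$ from $\mathcal U_r$ by joining its root to the roots of $c_r^2$ new copies of $\mathcal U_r$. The root of $\mathcal U_\ell$ has $c_r^2$ branches isomorphic to $\mathcal U_r$ for each $r<\ell$. It has $n=\sum_{r<\ell}c_r^2$ children, and every other vertex has fewer.

Given signs $a_0,\dots,a_{\ell-1}$, let $V$ be the function on vertices which is $0$ at the root and $a_r$ throughout these $c_r^2$ branches. Assign letters from $\{1,\dots,n\}$ to the vertices where $V=1$, and letters from $\{n+1,\dots,2n\}$ to those where $V=-1$, so that each vertex differs from its parent and its siblings. This realizes $\mathcal U_\ell$ as a tree $\T\in\Tree(2n)$. Let $\mu_j=b_1$ for $j\leq n$ and $\mu_j=b_{-1}$ for $j>n$, and put $\tau=\boxplus_\T(\mu_1,\dots,\mu_{2n})$.

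Let $A$ be the adjacency matrix of $\T$. By \eqref{eq:recursion} and the Schur complement formula, $\beta_\T$ and $\tau$ are the spectral measures at the root of $A$ and $A+V$. Expanding the resolvent to second order gives
\begin{equation}\label{eq:remainder}
|G_\tau(z)-G_{\beta_\T}(z)-\dot G(z)|\leq\frac1y\|(z-A)^{-1}\delta_\emptyset\|^2=\frac{|\im G_{\beta_\T}(z)|}{y^2},
\end{equation}
where $\dot G$ is the derivative at $t=0$ of the Cauchy transform for $A+tV$.

\emph{Step 2: the derivative.} Let $f_r$ be the $F$-transform of $\beta_{\mathcal U_r}$. Then $f_0(z)=z$ and $f_{r+1}=\phi_r\circ f_r$, where $\phi_r(w)=w-c_r^2/w$. The $F$-transform for $A+tV$ is $z-\sum_{r<\ell}c_r^2/f_r(z-ta_r)$. Therefore
\[
\dot G=\frac1{f_\ell^2}\sum_{r<\ell}a_r\frac{c_r^2f_r'}{f_r^2}=\frac1{f_\ell^2}\sum_{r<\ell}a_r(f_{r+1}'-f_r').
\]
Let $\kappa_r$ be the symmetric, finitely supported law with $F$-transform $\phi_{\ell-1}\circ\dots\circ\phi_r$, and let $\kappa_\ell=\delta_0$. For real $w$, the function $1/(f_r-w)$ is the Cauchy transform of a probability measure on the finite set $\{f_r=w\}$. Let $\omega_r$ be the average of these measures with respect to $d\kappa_r^\#(w)$. Then $f_r$ maps $\omega_r$ to $\kappa_r^\#$, and $G_{\omega_r}=G_{\kappa_r^\#}\circ f_r$. By \eqref{eq:sharp}, $G_{\omega_r}'=-f_r'/f_\ell^2$. Hence
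\[
\dot G=G_\omega',\qquad\text{where }\omega=\sum_{r<\ell}a_r(\omega_r-\omega_{r+1}).
\]
From \eqref{eq:J}, \eqref{eq:remainder}, and Lemma \ref{lem:smooth}, we obtain
\begin{equation}\label{eq:lower}
W_1(\tau,\beta_\T)\geq\|\omega*P_1\|_1-1.
\end{equation}

\emph{Step 3: separation of scales.} For real $w$, observe that
\[
|\phi_r(w)|\leq2c_{r+1}\implies c_r/2\leq|w|\leq2c_r.
\]
This has two consequences by backward induction. First, $\kappa_r$ is supported in $\{c_r/2\leq|w|\leq2c_r\}$ for $r<\ell$. Second, if $|f_r(x)|\leq2c_r$, then $|f_i(x)|\geq c_i/2$ for all $i<r$, and so $|f_r'(x)|\leq5^r$. In particular, the sets
\[
E_r=\{x\in\R:|f_r(x)|<c_r/4\},\qquad0\leq r<\ell,
\]
are disjoint.

Two independent samples from $\kappa_r$ have opposite signs with probability $1/2$. The segment between them then contains $[-c_r/8,c_r/8]$ and has length at most $4c_r$. Thus $\omega_r$ gives mass at least $1/32$ to $\{|f_r|\leq c_r/8\}$. On the other hand, $\omega_{r+1}$ is carried by $\{|f_{r+1}|\leq2c_{r+1}\}$, which is contained in $\{|f_r|\geq c_r/2\}$.

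By the bound on $f_r'$, the set $\{|f_r|\leq c_r/8\}$ is at distance at least $c_r/(8\cdot5^r)\geq250$ from $\R\setminus E_r$. The set $\{|f_r|\geq c_r/2\}$ is at least as far from $E_r$. Since $\int_{|x|\geq250}P_1\leq1/390$,
\[
\int_{E_r}(\omega_r-\omega_{r+1})*P_1\,dx\geq\frac1{32}-\frac2{390}\geq\frac1{40}.
\]

\emph{Step 4: the signs.} The measures $\omega_r$ and the sets $E_r$ do not depend on the signs. Choose the signs independently and uniformly. Averaging over $a_r$ alone shows that $|\int_{E_r}\omega*P_1\,dx|$ has expectation at least $1/40$. Summing over $r$, we find a choice of signs with $\|\omega*P_1\|_1\geq\ell/40$.

Theorem \ref{thm:main} (1) for $\mu=b_0$ gives $W_1(\dil_{n^{-1/2}}\beta_\T,\nu_\T)\leq C/\sqrt n$. With \eqref{eq:lower}, this yields $W_1(\mu^{(1)},\nu_\T)\geq(\ell/40-C)/\sqrt n$. Since $\log n=\ell\log100+O(1)$ and $40\log100<200$, the claim holds for all large $\ell$.
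\end{proof}

\subsection{The Free, Boolean, and Monotone Cases}\label{subsec:cases}

For the trees of $N$-ary free, Boolean, and monotone convolution, we have $n=N$ and $D=1$, and $\nu$ does not depend on $N$. Thus the theorems apply with $k=1$ to any number of summands. In all three cases, $W_1(\mu^{(1)},\nu)\leq140\sqrt{m_4(\mu)/N}$.

In the free case $\nu$ has bounded density, and we recover the Kolmogorov rate $N^{-1/2}$ of \cite{CG1}. In the monotone case $\nu$ is the arcsine law, so $Q_\nu(t)\asymp\min(1,\sqrt t)$. Theorem \ref{thm:main} (3) gives
\[
d_K(\mu^{(1)},\nu)\leq C\Bigl(\frac{\max_jm_4(\mu_j)}N\Bigr)^{1/4}
\]
for arbitrary standardized $\mu_j$, and the order is optimal by Theorem \ref{thm:sharp} (1). In the Boolean case $\nu$ has atoms, and $d_K$ stays bounded away from zero under the hypotheses of Theorem \ref{thm:sharp} (1).

\section{Support Radii and Infinitely Divisible Laws}\label{sec:ID}

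\subsection{Statement of Results}

Let $\B$ be a unital $\mathrm{C}^*$-algebra. As in \cite[\S2]{JL}, $\Sigma(\B)$ is the set of laws $\mu:\B\langle X\rangle\to\B$ of bounded self-adjoint $\B$-valued random variables. The support radius $\rad(\mu)$ equals the norm of multiplication by $X$ on the Hilbert module $L^2(\B\langle X\rangle,\mu)$; see \cite[Theorem 2.17]{JL} and its proof.

Given $\mu_1,\dots,\mu_N\in\Sigma(\B)$, let $X_j$ be this multiplication operator on $\cH_j=L^2(\B\langle X\rangle,\mu_j)=\B\xi_j\oplus\cH_j^\circ$. For a string $s=j_1\dots j_\ell$, let $\cH_s^\circ=\cH_{j_1}^\circ\otimes_\B\dots\otimes_\B\cH_{j_\ell}^\circ$, and let $\cH_\emptyset^\circ=\B\xi$. The $\T$-free product is $\cH=\bigoplus_{s\in\T}\cH_s^\circ$. The operator $\lambda_{\T,j}(X_j)$ acts as $X_j\otimes1$ on
\[
\cH_s^\circ\oplus\cH_{js}^\circ\cong\cH_j\otimes_\B\cH_s^\circ
\]
whenever $js\in\T$, and as zero on the remaining summands. By definition, $\boxplus_\T(\mu_1,\dots,\mu_N)$ is the law of $\sum_j\lambda_{\T,j}(X_j)$ with respect to $\xi$.

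\begin{theorem}\label{thm:radius}
For every $\T\in\Tree(N)$ and all $\mu_1,\dots,\mu_N\in\Sigma(\B)$,
\[
\rad(\boxplus_\T(\mu_1,\dots,\mu_N))=\Bigl\|\sum_{j=1}^N\lambda_{\T,j}(X_j)\Bigr\|.
\]
\end{theorem}

In the next statement, $\kappa_{\T,\ell}$ denotes the $\T$-free cumulants of \cite[\S\S7--8]{JL}.

\begin{theorem}\label{thm:ID}
Let $\T\in\Tree(N)$ with $n\geq2$, and let $\mu\in\Sigma(\B)$.
\begin{enumerate}[(1)]
\item If $\mu=\boxplus_{\T^{\circ k}}(\rho)$ with $\rho\in\Sigma(\B)$, then $\rad(\rho)\leq\rad(\mu)+D\|\mu(X)\|$.
\item Such a root $\rho$ exists for every $k$ if and only if there is a completely positive, exponentially bounded map $\sigma:\B\langle Y\rangle\to\B$ with
\[
\kappa_{\T,\ell}(\mu)[b_1,\dots,b_{\ell-1}]=\sigma(b_1Yb_2\cdots Yb_{\ell-1})
\]
for all $\ell\geq2$ and $b_1,\dots,b_{\ell-1}\in\B$.
\end{enumerate}
\end{theorem}

\subsection{Block Jacobi Operators on Trees}

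\begin{lemma}\label{lem:jacobi}
Let $\mathcal U$ be a locally finite tree with root $o$. Let $H=\bigoplus_{u\in\mathcal U}H_u$, where each $H_u$ is a Hilbert space with a unital representation of $\B$. Let $X$ be a bounded self-adjoint operator on $H$ with blocks $X_{wu}:H_u\to H_w$. Assume that
\begin{enumerate}[(a)]
\item $X_{wu}=0$ unless $w$ and $u$ are equal or adjacent;
\item $\B X_{wu}H_u$ has dense span in $H_w$ whenever $w$ is a child of $u$.
\end{enumerate}
Let $\mathcal C$ be the smallest closed subspace that contains $H_o$ and is invariant under $\B$ and $X$. Then $\|X\|=\|X|_{\mathcal C}\|$.
\end{lemma}

\begin{proof}
Put $R=\|X|_{\mathcal C}\|$. Let $H^u$ be the sum of the $H_w$ over $u$ and its descendants, and let $X^u$ be the compression of $X$ to $H^u$. Let $\mathcal C^u$ be the closed subspace generated by $H_u$ under $\B$ and $X^u$. We claim that $\|X^u|_{\mathcal C^u}\|\leq R$ for every $u$.

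This holds at the root. Suppose it holds at $u$. The compression of $X$ to $H^u\ominus H_u$ is $Y=\bigoplus_wX^w$, where $w$ runs over the children of $u$. The space $\mathcal C^u\ominus H_u$ is invariant under $\B$ and $Y$, and $Y$ has norm at most $R$ there. So it lies in the spectral subspace of $Y$ for $[-R,R]$. Its projection to $H^w$ therefore lies in the corresponding spectral subspace of $X^w$. This projection is invariant under $\B$ and $X^w$, and it contains $X_{wu}H_u$. By (b), its closure contains $\mathcal C^w$, which proves the claim at $w$.

Fix $t>R$, and let $G_u$ be the compression of $(t-X^u|_{\mathcal C^u})^{-1}$ to $H_u$. It is positive and invertible. Applying the Schur complement formula at $t+i\eta$ and letting $\eta\to0$ gives
\[
G_u^{-1}=t-X_{uu}-\sum_{w\text{ child of }u}X_{uw}G_wX_{wu}.
\]
For a finitely supported vector $v=(v_u)$, this identity yields
\[
\langle v,(t-X)v\rangle=\|G_o^{-1/2}v_o\|^2+\sum_u\sum_{w\text{ child of }u}\bigl\|G_w^{-1/2}v_w-G_w^{1/2}X_{wu}v_u\bigr\|^2.
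\]
Thus $X\leq R$. The same argument applies to $-X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Let $K$ be a Hilbert space with a unital representation of $\B$. Filter $\cH_j\otimes_\B K$ by the closed spans of the vectors $p(X_j)\xi_j\otimes v$ with $\deg p\leq r$. Denote the successive orthogonal differences by $\Lambda_{j,r}(K)$, $r\geq0$. These spaces are $\B$-invariant, their sum is $\cH_j\otimes_\B K$, and $\Lambda_{j,0}(K)=\xi_j\otimes K\cong K$.

The operator $X_j\otimes1$ is self-adjoint and raises the degree by at most one, so it is block tridiagonal. Every monomial of degree $r+1$ has the form $bX_jp(X_j)$ with $\deg p=r$. Hence the range of the block from $\Lambda_{j,r}(K)$ to $\Lambda_{j,r+1}(K)$ generates the latter space under $\B$.

Fix a faithful unital representation of $\B$ on a Hilbert space $H_o$. Let $\mathcal U$ consist of the words $(j_1,r_1)\cdots(j_\ell,r_\ell)$ with $j_1\dots j_\ell\in\T$ and all $r_i\geq1$, with the empty word as its root $o$. Declare the parent of $(j,r)u$ to be $(j,r-1)u$, where $(j,0)u$ means $u$. Define recursively $H_{(j,r)u}=\Lambda_{j,r}(H_u)$. Then
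\[
\cH\otimes_\B H_o=\bigoplus_{u\in\mathcal U}H_u.
\]
The operator $\lambda_{\T,j}(X_j)\otimes1$ acts as $X_j\otimes1$ on each space $\bigoplus_{r\geq0}H_{(j,r)u}=\cH_j\otimes_\B H_u$ with $(j,1)u\in\mathcal U$, and as zero elsewhere. So $X=\sum_j\lambda_{\T,j}(X_j)\otimes1$ satisfies the hypotheses of Lemma \ref{lem:jacobi}.

The space $\mathcal C$ is $L^2(\B\langle X\rangle,\mu)\otimes_\B H_o$, where $\mu=\boxplus_\T(\mu_1,\dots,\mu_N)$. Tensoring with a faithful representation preserves the norms of adjointable operators. Thus $\|X|_{\mathcal C}\|=\rad(\mu)$ and $\|X\|=\|\sum_j\lambda_{\T,j}(X_j)\|$, and the lemma says that these are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ID}]
(1) Form the $\T^{\circ k}$-free product of copies of $\rho$, and put $c=\rho(X)=n^{-k}\mu(X)$. Choose a child $j$ of the root, and let $d\leq Dn^k$ be its number of children. The compression of $\sum_i\lambda_{\T^{\circ k},i}(X_i)$ to $\B\xi\oplus\cH_j^\circ\cong\cH_j$ is
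\[
X_j+\bigl[(n^k-1)c\oplus dc\bigr].
\]
Its norm is at most $\rad(\mu)$ by Theorem \ref{thm:radius}. The bracketed term has norm at most $D\|\mu(X)\|$, and $\|X_j\|=\rad(\rho)$.

(2) By \cite[Theorem 9.3]{JL}, the cumulant condition holds if and only if $\mu$ has roots $\rho_k$ for all $k$ with $\liminf_k\rad(\rho_k)<\infty$. By (1), every sequence of roots has this property.
\end{proof}

\begin{remark}
If $\mu_1,\dots,\mu_N$ have mean zero, the same compression is exactly $X_j$. Hence $\rad(\mu_j)\leq\rad(\boxplus_\T(\mu_1,\dots,\mu_N))$ for every child $j$ of the root. This is the inequality asked about in \cite[\S10.2]{JL}. Some condition on the means is needed, since $\delta_1\uplus\delta_{-1}=\delta_0$.
\end{remark}

\section{Concluding Remarks}\label{sec:end}

The trees in Theorem \ref{thm:sharp} (3) vary with $n$. For summands with different third moments, we do not know whether the logarithm can be dropped when $\T$ is fixed, $k\to\infty$, and the constant may depend on $\T$.

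Theorem \ref{thm:sharp} (1) reduces the Kolmogorov rate to the behavior of $Q_\nu$ near zero. We have not determined that behavior from the shape of a general tree.

Finally, Theorem \ref{thm:ID} concerns bounded laws $\mu$. The classification of infinitely divisible laws of unbounded operator-valued variables is not treated here.

\end{document}
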